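\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Haus{\mathcal{H}^{n-1}}
\def\pg{\rho^0}
\def\ou{\overline{u}}
\def\uu{\underline{u}}
\def\Ob{\overline{\Omega}}
\def\dO{\partial\Omega}
\def\one{\mathbf{1}}
\def\ps#1#2{\langle#1,#2\rangle}
\def\oseg#1{\left]#1\right[}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Uniqueness for Monge-Kantorovich systems]{Sharp uniqueness criteria for a system of Monge-Kantorovich type with an arbitrary gauge}
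\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem, in a bounded open set, for the Monge-Kantorovich system associated with the gauge of a convex body. No regularity is required of either set, and the source may change sign or be a measure. We give necessary and sufficient conditions for the uniqueness of the transport density. For an integrable source and zero boundary datum, the density is unique if and only if every optimal plan moves mass only along extreme directions of the polar body. For a nonnegative source this becomes a pointwise condition on the projections onto the boundary. As an application, we determine the domains in which uniqueness holds for every gauge and every nonnegative integrable source.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a compact convex set containing the origin in its interior, let $\rho$ be its gauge function, and let $\Omega\subset\R^n$ be bounded and open. We study the system
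\begin{equation}\label{f:syst}
\begin{cases}
-\dive(v\,z)=f &\text{in }\Omega,\\
\rho(Du)\le 1,\quad v\ge0 &\text{in }\Omega,\\
\rho(Du)=1,\quad z\in\partial\rho(Du) &\text{in }\{v>0\},\\
u=g &\text{on }\dO.
\end{cases}
\end{equation}
Here $f$ is a finite signed measure and $g$ is any continuous datum compatible with the gradient constraint. The unknowns are the potential $u$ and the transport density $v$ (see Definition~\ref{d:sol}). The field $z$ is only required to exist, and equals $D\rho(Du)$ when $\rho$ is differentiable. Systems of this kind describe sandpiles at equilibrium \cite{CC,CCCG}, hard superconductors (see \cite{CM1}) and optimal shapes \cite{BB}.

Crasta and Malusa \cite[Theorem~6.1]{CM1}, extending the Euclidean results of \cite{CC,CCCG}, considered the case where $\Omega$ is of class $C^2$, $K$ is of class $C^2$ with positive curvatures, $g=0$, and $f\ge0$ is bounded and continuous. They proved that there is only one bounded continuous density $v$, and that in $\{v>0\}$ the potential equals the Minkowski distance from $\dO$. They characterized the uniqueness of $u$ in \cite{CM2}.

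The strongest result on \eqref{f:syst} that we know is in their later paper \cite{CM3}, which builds on work of Bianchini \cite{Bi}. If $K$ is of class $C^1$ and $0\le f\in L^1(\Omega)$, then in any bounded domain the integrable density is unique if and only if $|T|=0$. Here $T$ is the union of the transport rays with both ends on $\dO$, which is empty when $g=0$. For nonsmooth $K$, Bianchini and Gloyer \cite{BG} constructed a solution, with a uniqueness property, by reducing the equation to an ODE along a family of rays. In that case, however, different solutions of \eqref{f:syst} may use different families. For the Euclidean problem without boundary, the density is known to be unique when $f^+$ or $f^-$ is integrable (see \cite{Am,FM} and \cite[Chapter~4]{Sa2}). Mixed boundary conditions, which we do not consider, are treated in \cite{CM4}.

Our purpose is to decide when $v$ is unique with no assumption on the regularity of $K$, $\Omega$ and $f$, or on the sign of $f$. The answer involves the optimal plans for the transport of $f^+$ to $f^-$, where mass may be exchanged with $\dO$ and lengths are measured by the gauge of the polar body $K^0$. For $f\in L^1(\Omega)$ it reads as follows (Theorem~\ref{t:main}).
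\begin{quote}\itshape
The integrable density is unique if and only if $|T|=0$ and every optimal plan moves mass only in directions that are extreme points of $K^0$.
\end{quote}
The same theorem gives a necessary and sufficient condition when $f$ and $v$ are measures. For $f\ge0$ the conditions on the plans reduce to $f(\Sigma)=0$, where $\Sigma$ is the set of points that have several projections onto $\dO$, or a projection in a non-extreme direction (Theorem~\ref{t:pos}). These statements contain the uniqueness theorems of \cite{CM1,CM3}.

In Section~\ref{s:app} we deduce a sharp version, for an arbitrary norm, of the uniqueness theorem for the problem without boundary. We also show that, for $g=0$ and $0\le f\in L^1$, a connected $\Omega$ gives uniqueness for all $K$ and $f$ exactly when it is convex and the segments contained in $\dO$ cover an $\Haus$-negligible set.

We decompose the flux $vz$ into curves by Smirnov's theorem \cite{Sm}, as is done for strictly convex norms in \cite[Chapter~4]{Sa2} and \cite{DS}. The main difficulty is to show that the mass at almost every point leaves in a single direction, the same for all optimal plans. The gradient of $u$ does not determine this direction. Knowing that the rays do not cross is not enough by itself, because the endpoints of disjoint segments can cover a set of positive measure \cite{AKP}. In Section~\ref{s:branch} we show that, if the mass splits, then the two branches can be rearranged so that they do cross, and an exchange at the crossing produces a non-extreme direction. The rearrangement relies on an interpolation estimate of Santambrogio \cite{Sa1} and Champion and De Pascale \cite{CDP}, and is related to the density arguments of \cite{CDP}. A decomposition of optimal plans for general norms, which we do not use, is due to Bianchini and Daneri \cite{BD}.

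\section{Notation and preliminaries}

\subsection{Basic notation}
We write $[x,y]$ and $\oseg{x,y}$ for closed and open segments, and $|A|$ for the Lebesgue measure of $A$. Measures are finite, Borel and, unless otherwise stated, nonnegative. Absolutely continuous measures are identified with their densities. The \emph{law} of a map $F$ under a measure $\mu$ is the image measure $F_\#\mu$, without normalization.

We use the disintegration theorem freely. When an object subject to Borel conditions is chosen for each value of a parameter, the choice is taken to be universally measurable. This is possible by the Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke}.

\subsection{Convex geometry}
The polar body of $K$ is $K^0=\{p;\ \ps{p}{\xi}\le1\ \forall\xi\in K\}$. Its gauge $\pg$ is the support function of $K$, and is bounded above and below by positive multiples of the Euclidean norm. We have
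\[
\partial\rho(\xi)=\{p\in K^0;\ \ps{p}{\xi}=\rho(\xi)\}.
\]
This set is a singleton if and only if $\rho$ is differentiable at $\xi$, and its element is then an extreme point of $K^0$. The body $K$ is of class $C^1$ if and only if $\rho$ is differentiable in $\R^n\setminus\{0\}$ (see \cite{Sch}).

\subsection{Couplings and vector measures}
For the following facts see \cite[Theorems~4.1, 5.10 and~5.20]{Vi}.

\begin{thm}\label{t:OT}
Let $Y$ be a compact metric space, $c\in C(Y\times Y)$, and let $\mu,\nu$ be measures on $Y$ with the same mass.

\noindent(i) There is a coupling $\gamma$ of $\mu$ and $\nu$ minimizing $\int c\,d\gamma$. Any two points of $\spt\gamma$ satisfy $c(x,y)+c(x',y')\le c(x,y')+c(x',y)$. A weak limit of optimal couplings, for costs converging uniformly to $c$, is optimal for $c$ between its marginals.

\noindent(ii) If $c$ vanishes on the diagonal and satisfies the triangle inequality, there is $\psi\in C(Y)$ such that $\psi(x)-\psi(y)\le c(x,y)$ everywhere, with equality $\gamma$-a.e.
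\end{thm}

For a Lipschitz curve $\omega\colon[0,1]\to\R^n$, and a measure $P$ on such curves, set
\[
v_\omega=\omega_\#\bigl(\pg(\omega')\,dt\bigr),\qquad v_P=\int v_\omega\,dP(\omega).
\]
For an $\R^n$-valued measure $\sigma$, set $\pg(\sigma)=\pg(d\sigma/d|\sigma|)\,|\sigma|$. We use Smirnov's theorem in the following form (see \cite[Theorem~C]{Sm} and \cite[Theorem~4.10]{Sa2}).

\begin{thm}\label{t:smirnov}
Let $\sigma$ be a compactly supported $\R^n$-valued measure such that $h=-\dive\sigma$ is a signed measure. There is a measure $Q$ on nonconstant Lipschitz curves, under which $\omega(1)$ and $\omega(0)$ have laws $h^+$ and $h^-$, such that
\[
\int\omega_\#(\omega'\,dt)\,dQ=\theta\sigma,\qquad \int\omega_\#(|\omega'|\,dt)\,dQ=\theta|\sigma|
\]
for a Borel function $0\le\theta\le1$. In particular the curves are tangent to $\sigma$, with the same orientation, and $v_Q\le\pg(\sigma)$.
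\end{thm}

\section{Rays and projections onto the boundary}

From now on $\Omega$ is a nonempty bounded open set. Let $X$ be the set of the functions $u\in C(\Ob)$ such that
\begin{equation}\label{f:lip}
u(x)-u(y)\le\pg(x-y)\qquad\text{whenever }[x,y]\subset\Omega.
\end{equation}
Condition \eqref{f:lip} means that $u$ is locally Lipschitz in $\Omega$ and $\rho(Du)\le1$ a.e. We fix $g\in X$ and set $X_g=\{u\in X;\ u=g\text{ on }\dO\}$.

If $u,w\in X_g$, the extension of $u-w$ by zero is Lipschitz in $\R^n$ with constant $\diam K$. In particular
\begin{equation}\label{f:near}
|u-w|\le(\diam K)\dist(\cdot,\dO).
\end{equation}
Thus $X_g$ is compact in $C(\Ob)$. Being a lattice, it has a largest element $\ou$ and a smallest element $\uu$. We define the relatively closed set
\[
T=\{x\in\Omega;\ \ou(x)=\uu(x)\}.
\]
If $g=0$, then $\ou$ is the distance $d_\Omega(x)=\min_{y\in\dO}\pg(x-y)$, and $T=\emptyset$.

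A \emph{path} is a Lipschitz curve $\omega\colon[0,1]\to\Ob$ such that $\omega(\oseg{0,1})\subset\Omega$ and $\pg(\omega')$ is a.e.\ equal to a constant $\ell(\omega)>0$. We call $\omega(1)$ its \emph{upper end} and $\omega(0)$ its \emph{lower end}. Curves are tacitly reparametrized with constant speed. For $u\in X$ we have $u(\omega(1))-u(\omega(0))\le\ell(\omega)$, and $\omega$ is called a \emph{$u$-ray} if equality holds. Subarcs of $u$-rays, and concatenations of $u$-rays at points of $\Omega$, are $u$-rays. Along a $u$-ray, $u-w$ is nondecreasing for every $w\in X$.

If $x\ne y$ and $\oseg{x,y}\subset\Omega$, the \emph{segment} $(x,y)$ is the path $t\mapsto y+t(x-y)$. Its \emph{direction} is $p=(x-y)/\pg(x-y)\in\partial K^0$. The segment is \emph{extreme} if $p$ is an extreme point of $K^0$, and \emph{inner} if $[x,y]\subset\Omega$. A segment that is a $u$-ray will be called a \emph{$u$-segment}.

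Changing the signs of $K,g,f,u,z$ preserves $v$ and reverses the rays. Hence each statement about upper ends has a symmetric one about lower ends.

\begin{lem}\label{l:bend}
Let $u\in X$ and let $(x,y)$ be a non-extreme inner $u$-segment. There is a point $m$, not collinear with $x$ and $y$, such that the closed triangle $xmy$ lies in $\Omega$ and $(x,m)$, $(m,y)$ are $u$-segments.
\end{lem}

\begin{proof}
Write $x-y=\ell p$ with $\ell=\pg(x-y)$. Choose a small $q\neq0$ with $p\pm q\in K^0$. It is not parallel to $p$, since $\pg(p)=1$. Let $m=y+\frac\ell2(p+q)$. By \eqref{f:lip}, $u(x)-u(m)$ and $u(m)-u(y)$ are at most $\frac\ell2\pg(p\mp q)\le\frac\ell2$. Their sum is $\ell$, so equality holds throughout.
\end{proof}

Given $u\in X_g$ and $x\in\Omega$, consider the open set $\Omega_x=\{y;\ [x,y]\subset\Omega\}$ and the function
\[
h_x(y)=u(y)+\pg(x-y)-u(x).
\]
By \eqref{f:lip} and continuity, if $y\in\overline{\Omega_x}$ then $h_x$ is nonnegative and nondecreasing as one moves along $[x,y]$ from $x$ to $y$. If $y\in\partial\Omega_x$, this segment meets $\dO$ at a first point $b$. Therefore
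\begin{equation}\label{f:contact}
y\in\partial\Omega_x,\quad h_x(y)=0\quad\Longrightarrow\quad (x,b)\text{ is a $u$-segment}.
\end{equation}

\begin{lem}\label{l:cone}
Let $u\in X_g$, $x\in\Omega$, and suppose that there is no $u$-segment $(x,b)$ with $b\in\dO$. Then $u_\epsilon=u+(\epsilon-h_x)^+\one_{\Omega_x}$ belongs to $X_g$ for small $\epsilon>0$.
\end{lem}

\begin{proof}
By \eqref{f:contact} we can take $0<\epsilon<\min_{\partial\Omega_x}h_x$. Then $u_\epsilon=u$ outside a compact subset of $\Omega_x$. In $\Omega_x$ it is the maximum of $u$ and $u(x)+\epsilon-\pg(x-\cdot)$, both of which satisfy \eqref{f:lip}.
\end{proof}

\begin{lem}\label{l:straight}
Let $u\in X_g$, and let $\omega$ be a $u$-ray with upper end $x\in\Omega$ and lower end $y$ which is not an extreme segment. If $[x,y]\subset\Omega$, then $(x,y)$ is a non-extreme $u$-segment. Otherwise there is a non-extreme $u$-segment $(x,b)$ with $b\in\dO$.
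\end{lem}

\begin{proof}
The length of $\omega|_{[s,1]}$ is $u(x)-u(\omega(s))$, and it is at least $\pg(x-\omega(s))$. Hence $h_x(\omega(s))\le0$. If $s<1$ and $\omega(s)\in\overline{\Omega_x}$, it follows that $h_x(\omega(s))=0$. The direction of $x-\omega(s)$ is then the mean of $\omega'/\ell(\omega)\in K^0$ over $[s,1]$. If this direction is extreme, the arc $\omega|_{[s,1]}$ must be straight. Taking $s=0$ proves the first assertion.

If $y\notin\Omega_x$, let $s<1$ be the last time at which $\omega(s)\notin\Omega_x$. Then $\omega(s)\in\partial\Omega_x$, and \eqref{f:contact} gives a $u$-segment $(x,b)$ with $b\in[x,\omega(s)]\cap\dO$. If it were extreme, $\omega|_{[s,1]}$ would be straight and would contain $b$. This forces $s=0$, so $\omega$ would be an extreme segment.
\end{proof}

\begin{defn}
The set of \emph{projections} of $x\in\Omega$ is
\[
\Pi(x)=\{y\in\dO;\ (x,y)\text{ is a $\ou$-segment}\}.
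\]
We denote by $\Sigma$ the set of $x\in\Omega$ that have two projections, or a projection $y$ such that $(x,y)$ is not extreme. We denote by $J$ the set of points of $\Omega$ that are not the lower end of any $\ou$-segment.
\end{defn}

By Lemma~\ref{l:cone} and the maximality of $\ou$, $\Pi(x)$ is never empty. For $g=0$ it is the set of $y\in\dO$ with $\pg(x-y)=d_\Omega(x)$. Distinct projections of $x$ give distinct directions. The set $\Sigma$ is analytic, hence universally measurable.

If $x\in T$, no element of $X_g$ can be raised or lowered at $x$. By Lemma~\ref{l:cone} and its symmetric version, for every $u\in X_g$ the point $x$ then lies on a $u$-ray with both ends on $\dO$. Conversely, all the elements of $X_g$ agree along such a ray. So $T$ is the set described in the Introduction.

\section{Existence of solutions}

Let $f$ be a signed measure on $\Omega$. To allow $v$ to be a measure, we write the condition $\ps{z}{Du}=1$ in weak form, in the manner of \cite{An}.

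\begin{defn}\label{d:sol}
A \emph{solution with source $f$} is a pair $(u,v)$, where $u\in X_g$ and $v$ is a measure on $\Omega$, for which there is a Borel map $z\colon\Omega\to K^0$ such that
\begin{align}
\int\ps{z}{D\varphi}\,dv&=\int\varphi\,df,\label{f:w1}\\
\int\varphi\,dv&=\int u\varphi\,df-\int u\ps{z}{D\varphi}\,dv\label{f:w2}
\end{align}
for all $\varphi\in C_c^\infty(\Omega)$. We denote by $\V(f)$ the set of the $v$-components of solutions, and by $\U(f)$ the set of maximizers of $\int u\,df$ in $X_g$.
\end{defn}

\begin{rem}
If $v\in L^1(\Omega)$, we may test \eqref{f:w1} with $u\varphi$. Then \eqref{f:w2} says that $\ps{z}{Du}=1$ a.e.\ in $\{v>0\}$, which is the third line of \eqref{f:syst}. In particular, the solutions considered in \cite{CM1,CM3} are solutions in the present sense.
\end{rem}

\begin{rem}\label{r:sum}
We shall repeatedly use two ways of producing solutions, for a fixed $u\in X_g$.

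(a) Let $P$ be a measure on $u$-rays. Let $f_P$ be the law of the upper end minus the law of the lower end, restricted to $\Omega$. Then $(u,v_P)$ is a solution with source $f_P$. Indeed $\int\omega_\#(\omega'dt)\,dP=z\,v_P$, with $z\in K^0$ by convexity, and \eqref{f:w1}, \eqref{f:w2} follow by integrating the derivatives of $\varphi(\omega)$ and $u(\omega)\varphi(\omega)$.

(b) Let $(u,v_j)$ be solutions with sources $f_j$ and fields $z_j$. Suppose that $v=\sum v_j$ is finite and that the partial sums of $\sum f_j$ converge to $f$ when tested with $C_c(\Omega)$. Then $(u,v)$ is a solution with source $f$, the field being given by $zv=\sum z_jv_j$.
\end{rem}

\begin{defn}
A \emph{flow} is a measure $P$ on paths with at least one end in $\Omega$, such that the laws of the upper and of the lower end, restricted to $\Omega$, are $f^+$ and $f^-$ respectively. It is \emph{optimal} if it minimizes
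\[
\mathcal C(P)=\int\bigl[\ell(\omega)-g(\omega(1))+g(\omega(0))\bigr]\,dP(\omega).
\]
A \emph{plan} is a flow concentrated on segments.
\end{defn}

For $g=0$ the cost of a plan $\gamma$ is $\int\pg(x-y)\,d\gamma$. The next theorem is a form of Kantorovich duality, known in more special settings (see \cite{BB,Bi,BG,CM3}). We prove it in the generality that we need. It shows in particular that plans and flows have the same minimal cost.

\begin{thm}[Existence]\label{t:exi}
(i) The set of solutions is $\U(f)\times\V(f)$.

\noindent(ii) Optimal plans exist. Given $u\in\U(f)$, a flow $P$ is optimal if and only if it is concentrated on $u$-rays, and in that case $v_P\in\V(f)$.

\noindent(iii) If $f\in L^1(\Omega)$, then $\V(f)\cap L^1(\Omega)\ne\emptyset$.
\end{thm}

Set $\Omega^k=\{x\in\Omega;\ \dist(x,\dO)>1/k\}$. Fix $\eta_k\in C_c^\infty(\Omega)$ with $0\le\eta_k\le1$, $\eta_k=1$ on $\Omega^k$ and $|D\eta_k|\le Ck$.

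\begin{proof}[Proof of (i) and (ii)]
(i) Let $(u,v)$ be a solution. For $w\in X_g$, let $\lambda_w(\varphi)$ be the right-hand side of \eqref{f:w2} with $w$ in place of $u$. If $w_\epsilon$ are mollifications of $w$, testing \eqref{f:w1} with $w_\epsilon\varphi$ gives
\[
\lambda_w(\varphi)=\lim_{\epsilon\to0}\int\varphi\ps{z}{Dw_\epsilon}\,dv\le\int\varphi\,dv\qquad\text{for }\varphi\ge0.
\]
Thus $v-\lambda_w=\lambda_u-\lambda_w$ is a nonnegative Radon measure. Its mass is
\[
\lim_{k}\Bigl(\int(u-w)\eta_k\,df-\int(u-w)\ps{z}{D\eta_k}\,dv\Bigr)=\int(u-w)\,df,
\]
because by \eqref{f:near} the second integral is bounded by $Cv(\Omega\setminus\Omega^k)$. Hence $u\in\U(f)$. Moreover $\lambda_w=v$ for every $w\in\U(f)$, so that $(w,v)$ is a solution.

(ii) For every flow $P$ and every $u\in X_g$,
\[
\mathcal C(P)-\int(u-g)\,df=\int\bigl[\ell(\omega)-u(\omega(1))+u(\omega(0))\bigr]\,dP\ge0.
\]
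In view of Remark~\ref{r:sum}(a), it is enough to find one $u\in X_g$ and one plan made of $u$-segments. Fix $b\in\dO$, and apply Theorem~\ref{t:OT}(ii) in $\Ob$ to the measures $f^++f^-(\Omega)\delta_b$ and $f^-+f^+(\Omega)\delta_b$, with the continuous cost
\[
c(x,y)=\max_{w\in X_g}\bigl[(w-g)(x)-(w-g)(y)\bigr].
\]
We obtain $\gamma$ and $\psi$, and we normalize $\psi(b)=0$. Then $\psi=0$ on $\dO$ and $u=g+\psi\in X_g$. For $\gamma$-a.e.\ $(x,y)$, the function $u$ maximizes $w(x)-w(y)$ over $X_g$. Since $f^+\perp f^-$, the diagonal of $\Omega\times\Omega$ is $\gamma$-negligible.

Keep the pairs that are inner $u$-segments, and let $(x,y)$ be one of the others. If $x\in\Omega$, then $x$ is the upper end of a $u$-segment issuing from $\dO$. For otherwise Lemma~\ref{l:cone} gives $u_\epsilon(x)=u(x)+\epsilon$ and $u_\epsilon(y)<u(y)+\epsilon$, against maximality. Symmetrically, if $y\in\Omega$, then $y$ is the lower end of a $u$-segment reaching $\dO$. Replacing $(x,y)$ by these segments, one for each end in $\Omega$, gives the required plan.
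\end{proof}

A \emph{box} is a product $B\times B'$ of disjoint closed balls whose union has convex hull in $\Omega$. Countably many boxes cover the set of inner segments. For a measure $\gamma$ on segments, let $\gamma^t$ be the law of $(1-t)x+ty$. Then $v_\gamma\le C\int_0^1\gamma^t\,dt$. If $\gamma$ is concentrated on a box, the reverse inequality holds too, with another constant. The following estimate and its proof come from \cite{Sa1,CDP}.

\begin{lem}\label{l:interp}
Let $u\in X_g$ and let $\gamma$ be a measure on inner $u$-segments with $\gamma^0\in L^1(\Omega)$. There is a measure $\tilde\gamma$ on inner $u$-segments, with the same two marginals, such that $\tilde\gamma^t\in L^1(\Omega)$ for $0\le t<1$. In particular $v_{\tilde\gamma}\in L^1(\Omega)$. If $\gamma$ is concentrated on a box, then $\tilde\gamma$ can be taken in the same box. If in addition $\gamma^0\le c$, we can require
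\begin{equation}\label{f:interp}
\tilde\gamma^t\le c\,(1-t)^{-n}.
\end{equation}
\end{lem}

\begin{proof}
Splitting $\gamma$ into countably many parts, we may assume that it is concentrated on a box $B\times B'$ and that $\gamma^0\le c$. Approximate $\gamma^1$ weakly by finitely supported measures $\nu_k$ on $B'$ of the same mass. Let $\gamma_k$ be an optimal coupling of $\gamma^0$ and $\nu_k$ for the cost $\pg(x-y)+|x-y|^2/k$, which is strictly convex in $x-y$.

Fix $0<t<1$, and suppose that $(1-t)x+ty=(1-t)x'+ty'$ for two points of $\spt\gamma_k$. With $\xi=x-y$ and $\xi'=x'-y'$ we have
\[
x-y'=t\xi+(1-t)\xi',\qquad x'-y=t\xi'+(1-t)\xi.
\]
Theorem~\ref{t:OT}(i) and strict convexity give $\xi=\xi'$, so the two points coincide. Thus $(x,y)\mapsto(1-t)x+ty$ is injective on $\spt\gamma_k$. For each of the finitely many values of $y$ it is a homothety of ratio $1-t$. Hence $\gamma_k$ satisfies \eqref{f:interp}.

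A weak limit point $\tilde\gamma$ satisfies \eqref{f:interp} as well, and is optimal for the cost $\pg(x-y)$. On the box $u(x)-u(y)\le\pg(x-y)$, with equality $\gamma$-a.e. By optimality, equality holds $\tilde\gamma$-a.e.
\end{proof}

\begin{lem}\label{l:L1}
Let $u\in X_g$ and let $\gamma$ be a measure on $u$-segments whose upper ends lie in $\Omega$ and have an absolutely continuous law. Then there is $v\in L^1(\Omega)$ such that $(u,v)$ is a solution with source $f_\gamma$.
\end{lem}

\begin{proof}
Lemma~\ref{l:interp} takes care of the inner segments, so assume that the lower ends lie on $\dO$. Then $f_\gamma=\gamma^0$, and $u\in\U(\gamma^0)$ because $(u,v_\gamma)$ is a solution. By Theorem~\ref{t:exi}(i), it suffices to find an integrable element of $\V(\gamma^0)$.

Choose $y(x)\in\Pi(x)$ and set $\mu_0=\gamma^0$. Given $\mu_j\in L^1(\Omega)$, apply Lemma~\ref{l:interp}, with the potential $\ou$, to the law of $(x,\frac12(x+y(x)))$ under $\mu_j$. Let $\beta_j$ be the law of the upper halves of the resulting segments. Then $v_j=v_{\beta_j}$ and $\mu_{j+1}=\beta_j^1$ are integrable, and $(\ou,v_j)$ is a solution with source $\mu_j-\mu_{j+1}$. The total length of a measure on $\ou$-rays depends only on the laws of the ends, so
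\[
v_j(\Omega)=\int\ou\,d(\mu_j-\mu_{j+1})=\frac14\int\pg(x-y(x))\,d\mu_j\ge c\int\dist(x,\dO)\,d\mu_j,
\]
with $c>0$ depending only on $K$. All the $\mu_j$ have the same mass, so the first equality shows that $\sum v_j(\Omega)<\infty$. The inequality then shows that $\mu_j\to0$ on compact subsets of $\Omega$. By Remark~\ref{r:sum}(b), $\sum v_j\in\V(\gamma^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exi}(iii)]
Take an optimal plan. Apply Lemma~\ref{l:L1} to its segments with upper end in $\Omega$, and the symmetric statement to the others.
\end{proof}

\section{A non-branching result}\label{s:branch}

For a plan $\gamma$, let $\alpha^+_\gamma$ be the law of $(x,p)$ on the set $\{x\in\Omega\}$, and let $\alpha^-_\gamma$ be the law of $(y,p)$ on $\{y\in\Omega\}$, where $p$ is the direction of $(x,y)$. Their first marginals are $f^+$ and $f^-$. We consider two conditions on the data.
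\begin{itemize}
\item[(E)] Every optimal plan is concentrated on extreme segments.
\item[(D)] The measures $\alpha_\gamma^+$ and $\alpha_\gamma^-$ do not depend on the optimal plan $\gamma$.
\end{itemize}
In general (E) does not imply (D): take the Euclidean gauge, $g=0$, and a Dirac mass at the center of a ball. In this section we prove that it does for integrable sources.

\begin{thm}\label{t:nobranch}
Assume {\rm(E)} and $|T|=0$. If $f^+\in L^1(\Omega)$, then $\alpha_\gamma^+$ is the same for all optimal plans, and is concentrated on the graph of a function of $x$. The symmetric statement holds for $f^-$. In particular, {\rm(D)} holds if $f\in L^1(\Omega)$.
\end{thm}

Fix $u\in\U(f)$. We first show that (E) prevents crossings.

\begin{lem}\label{l:cross}
Assume {\rm(E)}. Then every optimal flow $P$ is a plan. Moreover, there is a Borel map $z$ such that $\omega$ has direction $z(\omega(s))$ for $P\otimes ds$-a.e.\ $(\omega,s)$ with $\omega(s)\notin T$.
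\end{lem}

\begin{proof}
Consider the rays of $P$ that are not extreme segments. By Lemma~\ref{l:straight} and its symmetric version, each of them can be replaced by one or two non-extreme $u$-segments without changing the ends that lie in $\Omega$. The result is an optimal plan, so by (E) these rays form a $P$-negligible set.

Disintegrate $P\otimes ds=\int\hat P_m\,d\lambda(m)$ with respect to $m=\omega(s)$, and consider the measure $\int\hat P_m\otimes\hat P_m\,d\lambda(m)$ on pairs $(\omega_1,s_1),(\omega_2,s_2)$. To each pair associate the $u$-ray formed by $\omega_1|_{[0,s_1]}$ followed by $\omega_2|_{[s_2,1]}$. Each of its ends has the same law as under $P$. Discard the rays with both ends on $\dO$, which occur only when $m\in T$. What remains is an optimal flow, hence a plan. So $\omega_1$ and $\omega_2$ have the same direction for almost every pair with $m\notin T$. This means that, for $\lambda$-a.e.\ $m\notin T$, the direction is $\hat P_m$-a.e.\ equal to its mean $z(m)$.
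\end{proof}

The next lemma, which does not use (E), rearranges two branches so that they overlap.

\begin{lem}\label{l:branch}
Let $\Theta\neq0$ be a measure on triples $(x,y_1,y_2)$ such that $(x,y_1)$ and $(x,y_2)$ are inner $u$-segments with different directions. Assume that the law of $x$ is absolutely continuous. Then there are a measure $\Theta'\le\Theta$, a compact set $A$ with $|A|>0$, a constant $c>0$, and measures $\gamma_1,\gamma_2$ on $u$-segments, each concentrated on a box, such that:
\begin{itemize}
\item[(a)] the marginals of $\gamma_i$ are the laws of $x$ and $y_i$ under $\Theta'$, and $\gamma_i^0=c\one_A$;
\item[(b)] the directions used by $\gamma_1$ and $\gamma_2$ lie in disjoint compact sets $E_1$ and $E_2$;
\item[(c)] $\gamma_i^t\le c(1-t)^{-n}$, and $\gamma_i^t\to c\one_A$ in $L^1$ as $t\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a triple in $\spt\Theta$ with the stated properties. Take closed balls $B,B_1,B_2$ centered at its points, so small that $B\times B_1$ and $B\times B_2$ are boxes with disjoint sets of directions $E_1$ and $E_2$. Let $a\not\equiv0$ be the density of the law of $x$ under the restriction of $\Theta$ to $B\times B_1\times B_2$. Choose $c>0$ and a compact set $A\subset\{a\ge c\}$ of positive measure. Let $\Theta'$ be this restriction multiplied by $c\one_A(x)/a(x)$.

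Lemma~\ref{l:interp}, applied to the law of $(x,y_i)$ under $\Theta'$, gives $\gamma_i$ satisfying (a), (b) and
\[
\gamma_i^t\le c(1-t)^{-n}\one_{A_t},\qquad A_t=\{\dist(\cdot,A)\le t\diam\Omega\}.
\]
Since $A$ is compact, the right-hand side tends to $c\one_A$ in $L^1$. The left-hand side has mass $c|A|$, so it has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nobranch}]
It suffices to show that, under any optimal plan $\gamma$, the direction is a function of $x$ on $\{x\in\Omega\}$. Indeed, applying this to the average of two optimal plans, we find that their measures $\alpha^+$ are concentrated on the same graph, and they have the same first marginal.

Write the restriction of $\gamma$ to $\{x\in\Omega\}$ as $\int\delta_x\otimes\pi_x\,df^+(x)$. If the assertion fails, the measure $\frac12\int\delta_x\otimes\pi_x\otimes\pi_x\,df^+(x)$ charges the triples $(x,y_1,y_2)$ for which $(x,y_1)$ and $(x,y_2)$ have different directions. On this set of triples let $m_i=(x+y_i)/2$, and let $\Theta$ be the law of $(x,m_1,m_2)$. The segments $(x,m_i)$ are inner, so Lemma~\ref{l:branch} provides $\Theta'$, $A$, $\gamma_i$ and $E_i$.

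Let $\beta_i$ be the law of $(x,y_i)=(x,2m_i-x)$ under $\Theta'$, so that $\beta_1+\beta_2\le\gamma$. Glue $\gamma_i$ to the law of $(m_i,y_i)$ under $\Theta'$ along their common marginal, the law of $m_i$. This gives a measure $P_i$ on $u$-rays made of two segments, whose upper and lower ends have the same laws as under $\beta_i$. Hence
\[
P=\gamma-\beta_1-\beta_2+P_1+P_2
\]
is an optimal flow.

By Lemma~\ref{l:cross}, $P_i$ is concentrated on segments, whose directions must lie in $E_i$. If $z$ is the map associated with $P$ by that lemma, then $v_{P_i}$ is concentrated on $T\cup\{z\in E_i\}$. So is $v_{\gamma_i}\le v_{P_i}$. Since $|T|=0$ and $\gamma_i$ is concentrated on a box, the functions $s^{-1}\int_0^s\gamma_i^t\,dt$ vanish a.e.\ outside $\{z\in E_i\}$. As $s\to0$ they converge to $c\one_A$ in $L^1$. Therefore $z\in E_1\cap E_2=\emptyset$ a.e.\ in $A$, a contradiction.
\end{proof}

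\section{Uniqueness}

We can now state the main results. The sets $K$ and $\Omega$ and the datum $g\in X$ are arbitrary.

\begin{thm}\label{t:main}
(i) Let $f\in L^1(\Omega)$. Then $\V(f)\cap L^1(\Omega)$ is a singleton if and only if $|T|=0$ and {\rm(E)} holds.

\noindent(ii) Let $f$ be a signed measure. Then $\V(f)$ is a singleton if and only if $T=\emptyset$ and both {\rm(E)} and {\rm(D)} hold.
\end{thm}

Together with Theorem~\ref{t:nobranch}, this shows that for $g=0$ and $f\in L^1(\Omega)$ condition (E) is equivalent to uniqueness in $L^1(\Omega)$, and also to uniqueness among measures.

\begin{thm}\label{t:pos}
Let $f$ be a nonnegative measure.

\noindent(i) $\V(f)$ is a singleton if and only if $T=\emptyset$ and $f(\Sigma)=0$. If $f\in L^1(\Omega)$, then $\V(f)\cap L^1(\Omega)$ is a singleton if and only if $|T|=0$ and $f(\Sigma)=0$. In both cases the unique density $v_f$ is given by
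\[
\int\varphi\,dv_f=\int_\Omega\pg(x-y(x))\int_0^1\varphi\bigl((1-t)x+t\,y(x)\bigr)\,dt\,df(x),\qquad \Pi(x)=\{y(x)\}.
\]
(ii) Every solution $(u,v)$ satisfies $u=\ou$ on $\spt f\cup\spt v$. The potential is unique if and only if $J\subset\spt f$.
\end{thm}

Part (ii) extends to arbitrary $K$ and $f$ the criterion found in \cite{CM2,CM3}. We start by representing every density, outside $T$, by a flow. A cutoff is needed, because the extension of $vz$ by zero may fail to have a measure as its divergence.

\begin{prop}\label{p:repr}
If $(u,v)$ is a solution, there is an optimal flow $P$ such that $v_P\le v$, with equality on $\Omega\setminus T$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{t:smirnov} to $\sigma=\eta_kzv$, for which $-\dive\sigma$ is $h_k=\eta_kf-\ps{z}{D\eta_k}v$. We get $Q_k$ with $v_{Q_k}\le\eta_kv$. In particular its curves lie in $\spt\eta_k$. By \eqref{f:w2},
\[
\int\eta_k\,dv=\int u\,dh_k=\int\bigl[u(\omega(1))-u(\omega(0))\bigr]\,dQ_k\le\int\ell\,dQ_k\le\int\eta_k\,dv.
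\]
Hence $Q_k$ is concentrated on $u$-rays and $v_{Q_k}=\eta_kv$.

Let $Q_k'$ be the restriction of $Q_k$ to the rays with at least one end in $\Omega^k$. Since $h_k=f$ on $\Omega^k$, the mass of $Q'_k$ is at most $|f|(\Omega)$, and the laws of its ends agree with $f^\pm$ on $\Omega^k$. Along each of the other rays, $u-w$ is monotone for every $w\in X_g$, so \eqref{f:near} gives $\ou-\uu\le2\diam K/k$. Consequently $v_{Q_k'}\le v$, with equality on any given compact subset of $\Omega\setminus T$ when $k$ is large.

Let $\mathcal R$ be the uniform closure of the set of $u$-rays. It is compact, since their lengths are bounded by the oscillation of $u$. Extend $\ell$ continuously to $\mathcal R$ by $\ell(\omega)=u(\omega(1))-u(\omega(0))$. Each $\omega\in\mathcal R$ satisfies
\[
\pg(\omega(t)-\omega(s))\le u(\omega(t))-u(\omega(s))=(t-s)\ell(\omega)\qquad(s<t),
\]
and $u-w$ is nondecreasing along $\omega$ for all $w\in X_g$. Thus either $\omega$ is constant, or each of its subarcs with interior in $\Omega$ is a $u$-ray. Let $Q$ be a weak limit point of $(Q_k')$ in $\mathcal R$. The laws of its ends agree with $f^\pm$ in $\Omega$. Moreover $\int\ell(\omega)\,\omega_\#(dt)\,dQ\le v$, with equality on $\Omega\setminus T$.

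Discard the constant curves; those in $\Omega$ are negligible, because $f^+\perp f^-$. If a remaining curve meets $\dO$, let $t_0\le t_1$ be the first and last times of contact. All the elements of $X_g$ agree on $\omega([t_0,t_1])$, so this arc lies in $T\cup\dO$. Replace the curve by $\omega|_{[0,t_0]}$, if $t_0>0$, and by $\omega|_{[t_1,1]}$, if $t_1<1$. We obtain a flow $P$ made of $u$-rays, with the required properties.
\end{proof}

\begin{prop}\label{p:suff}
If {\rm(E)} and {\rm(D)} hold, all the elements of $\V(f)$ agree on $\Omega\setminus T$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:repr} and Lemma~\ref{l:cross}, it is enough to consider the densities $v_\gamma$ of optimal plans. Fix $u\in\U(f)$ and $\varphi\in C_c(\Omega\setminus T)$.

For $x\in\Omega$ and $p\in\partial K^0$, take the largest interval of the line $x+\R p$ that contains $x$, lies in $\Omega$, and on which $u(x+tp)=u(x)+t$. Let $x+t_-p$ and $x+t_+p$ be the ends of its closure, with $t_-\le0\le t_+$. Define the bounded Borel function
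\[
\Psi(x,p)=\begin{cases}
\int_{t_-}^0\varphi(x+tp)\,dt&\text{if }x+t_+p\in\Omega,\\[3pt]
-\int_0^{t_+}\varphi(x+tp)\,dt&\text{if }x+t_+p\in\dO,
\end{cases}
\]
and set $\Psi=0$ for $x\in\dO$. On each such interval $\Psi(\cdot,p)$ is a primitive of $\varphi$, and it tends to zero at the ends that lie on $\dO$. This is true even when both ends lie on $\dO$, because the interval is then contained in $T$, where $\varphi=0$.

So every $u$-segment $(x,y)$ of direction $p$ satisfies $\int\varphi\,dv_{(x,y)}=\Psi(x,p)-\Psi(y,p)$. Hence $\int\varphi\,dv_\gamma=\int\Psi\,d(\alpha_\gamma^+-\alpha_\gamma^-)$, which by (D) does not depend on $\gamma$.
\end{proof}

The next result will be used to prove necessity. It also shows that uniqueness cannot be restored by requiring $v$ to be bounded, or to belong to some $L^q$.

\begin{prop}\label{p:dom}
Let $0\le f\in L^1(\Omega)$, $|T|=0$ and $f(\Sigma)>0$. For every $v\in\V(f)\cap L^1(\Omega)$ there is $v'\in\V(f)$ with $v'\ne v$ and $v'\le2v+1$.
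\end{prop}

\begin{proof}
We use the potential $u=\ou\in\U(f)$. By Proposition~\ref{p:repr}, $v=v_P$ for an optimal flow $P$. Disintegrate $P=\int P_x\,f(x)\,dx$ with respect to the upper end, and set $v_x=v_{P_x}$. The measure $v_x$ is concentrated on $\{u\le u(x)\}$.

Each $x\in\Sigma$ is the upper end of two inner $u$-segments with different directions. If $x$ has two projections, take the upper halves of the corresponding segments. Otherwise apply Lemma~\ref{l:bend} to the upper half of the non-extreme one. Lemma~\ref{l:branch} therefore gives $A$, $c$, $\gamma_1$, $\gamma_2$, with $c\one_A\le f$.

Fix $0<t<1/2$ such that $\gamma_i^t(A)>c|A|/2$ for $i=1,2$. Let $\beta_i$ be the law of $(x,(1-t)x+ty)$ under $\gamma_i$, restricted to $A\times A$. Then $\beta_i^0\le c\one_A$ has mass greater than $c|A|/2$. Moreover $\beta_i^1\le2^nc\one_A$, and $v_{\beta_i}\le C\int_0^t\gamma_i^s\,ds$ is bounded.

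Let $\epsilon>0$ be small and let $\beta$ be the restriction of $\epsilon\beta_i$ to any Borel set. Then $\beta^0,\beta^1\le f$ and $v_\beta\le1$. By Remark~\ref{r:sum},
\[
v'=v_\beta+\int v_x\,(f-\beta^0+\beta^1)(x)\,dx=v+\int\bigl(v_{(x,y)}+v_y-v_x\bigr)\,d\beta(x,y)
\]
belongs to $\V(f)$, and $v'\le2v+1$.

Suppose that $v'=v$ for all these choices. Testing with a countable dense subset of $C(\Ob)$, we get $v_x=v_y+v_{(x,y)}$ for $\beta_i$-a.e.\ $(x,y)$, $i=1,2$. The densities $\beta_1^0$ and $\beta_2^0$ are both positive on a set of positive measure. So this identity holds for two segments $(x,y_1)$ and $(x,y_2)$ with the same upper end and different directions. In the neighborhood $\{u>\max(u(y_1),u(y_2))\}$ of $x$ it gives $v_{(x,y_1)}=v_x=v_{(x,y_2)}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sufficiency follows from Theorem~\ref{t:exi} and Proposition~\ref{p:suff}, combined in case (i) with Theorem~\ref{t:nobranch}. To prove necessity, fix $u\in\U(f)$.

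(i) Suppose that $|T|>0$. All the elements of $X_g$ agree on $T$, so $u\in\U(\pm\one_T)$. By Theorem~\ref{t:exi} there are nonzero $v_\pm\in\V(\pm\one_T)\cap L^1$. Adding $v_++v_-$ to an element of $\V(f)\cap L^1$ gives a different one.

Suppose next that $|T|=0$ and that an optimal plan $\gamma$ charges non-extreme segments. It suffices to find $\gamma_0\le\gamma$ such that the source $f_{\gamma_0}$ has two integrable densities. Indeed, $u$ is a potential for both $f_{\gamma_0}$ and $f_{\gamma-\gamma_0}$, so we can add to each of them an integrable density for $f_{\gamma-\gamma_0}$.

If $\gamma$ charges non-extreme segments with lower end $y\in\dO$, let $\gamma_0$ be its restriction to them. For such a segment $u(x)=g(y)+\pg(x-y)\ge\ou(x)$, so $y\in\Pi(x)$ and $x\in\Sigma$. Hence Proposition~\ref{p:dom} applies to $f_{\gamma_0}\ge0$. The case of upper ends on $\dO$ is symmetric.

In the remaining case $\gamma$ charges non-extreme inner segments. For each of them choose $m$ as in Lemma~\ref{l:bend}, and localize near a point of the support of the law of $(x,m,y)$. We find $0\ne\gamma_0\le\gamma$ and disjoint closed balls $B,B',B''$ such that $(x,m,y)\in B\times B'\times B''$ $\gamma_0$-a.e., the convex hull of the three balls lies in $\Omega$, and $B'$ does not meet the convex hull $G$ of $B\cup B''$. Lemma~\ref{l:interp}, applied to $\gamma_0$, gives an integrable density for $f_{\gamma_0}$ supported in $G$. Now apply that lemma to the law of $(x,m)$, and its symmetric version to the law of $(m,y)$; the laws of $x$ and $y$ are absolutely continuous. The sum of the two resulting densities is another integrable density for $f_{\gamma_0}$. It charges $\Omega\setminus G$, because its segments have an end in $B'$.

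(ii) Assume that $\V(f)=\{v\}$. Then $T=\emptyset$, for otherwise we could add to $v$ the density $v_\omega$ of a $u$-ray with both ends on $\dO$.

Suppose that an optimal plan $\gamma$ charges non-extreme segments. Applying Lemma~\ref{l:bend} to the middle third of such a segment $(x,y)$, we get a $u$-ray $\omega_{x,y}$ with the same ends, not contained in $[x,y]$. There is an open ball $U$, with rational center and radius, such that $\omega_{x,y}$ meets $U$ and $[x,y]$ does not, for a set of segments of positive measure. Replacing these segments by the rays $\omega_{x,y}$ gives an optimal flow $P$ with $v_P(U)>v_\gamma(U)$. This contradiction proves (E).

Finally, let $\gamma_1,\gamma_2$ be optimal plans, and let $z$ be the map given by Lemma~\ref{l:cross} for their average. Since $v_{\gamma_i}=v$, for every $\psi\in C^1_c(\Omega\times\R^n)$ we have
\[
\int\psi\,d(\alpha^+_{\gamma_i}-\alpha^-_{\gamma_i})=\int\bigl[\psi(x,p)-\psi(y,p)\bigr]\,d\gamma_i=\int\ps{D_x\psi(m,z(m))}{z(m)}\,dv(m).
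\]
So $\alpha^+_{\gamma_i}-\alpha^-_{\gamma_i}$ does not depend on $i$. Its two terms are mutually singular, and (D) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Since $f\ge0$, we have $\U(f)=\{u\in X_g;\ u=\ou\text{ on }\spt f\}$. The optimal plans are the measures with first marginal $f$ that are concentrated on $\{(x,y);\ y\in\Pi(x)\}$.

(i) If $f(\Sigma)=0$, there is exactly one optimal plan, it is made of extreme segments, and its density is $v_f$. If $f(\Sigma)>0$, we can select, on a set of positive $f$-measure, either a non-extreme projection or two distinct projections. Then (E) or (D) fails. So $f(\Sigma)=0$ is equivalent to (E) and (D) together, and the two criteria follow from Theorems~\ref{t:main} and~\ref{t:nobranch}. The unique density is $v_f$ by Proposition~\ref{p:repr} and Lemma~\ref{l:cross}.

(ii) The paths of an optimal flow issue from $\dO$ and are rays for both $u$ and $\ou$, so $u=\ou$ along them. Also $u=\ou$ on $T$. By Proposition~\ref{p:repr}, $u=\ou$ holds $v$-a.e., hence on $\spt v$.

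Let $y\in J\setminus\spt f$, and let $B\subset\Omega\setminus\spt f$ be a closed ball centered at $y$. On $\partial B$ we have $\ou<\ou(y)+\pg(\cdot-y)$. For small $\epsilon>0$, replacing $\ou$ in $B$ by $\min\{\ou,\ \ou(y)-\epsilon+\pg(\cdot-y)\}$ gives a second element of $\U(f)$.

Conversely, let $u\in\U(f)$ with $u\ne\ou$. The maximum points of $\ou-u$ form a compact subset of $\Omega\setminus\spt f$. Choose one at which $\ou$ is largest. Since $\ou-u$ is nondecreasing along $\ou$-rays, this point belongs to $J$.
\end{proof}

\section{Applications}\label{s:app}

We first identify the gauges that give uniqueness in all domains.

\begin{cor}\label{c:gauge}
Let $f\in L^1(\Omega)$ and $|T|=0$. Suppose that, for some $u\in\U(f)$, $\rho$ is differentiable at $Du(x)$ for $|f|$-a.e.\ $x$ with $Du(x)\ne0$. Then the integrable density is unique. In particular this holds if $K$ is of class $C^1$.

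If $K$ is not of class $C^1$, there are a smooth domain $\Omega$ and a source $0\le f\in C_c^\infty(\Omega)$ for which the problem with $g=0$ has infinitely many densities in $C^\infty(\Ob)$.
\end{cor}

\begin{proof}
Almost every segment of an optimal plan has an end in $\Omega$ at which $u$ is differentiable and the hypothesis applies. There $\ps{Du}{p}=1$, so $p$ is the only element of $\partial\rho(Du)$ and is extreme. Thus (E) holds.

Now let $\xi\in\partial K$ be such that $F=\partial\rho(\xi)$ is not a singleton. Take a smooth domain $\Omega$ that is contained in the half-space $\{\ps{\xi}{x}>0\}$ and agrees with it near $0$. Near $0$ we have $d_\Omega(x)=\ps{\xi}{x}$ and $\Pi(x)=x-d_\Omega(x)F$. Let $0\le f\in C_c^\infty(\Omega)$ be nonzero and supported near $0$. Each $p\in F$ gives an optimal plan with density $v(x)=\int_0^\infty f(x+tp)\,dt$. These densities are distinct, since $\int x\,v\,dx=\int(d_\Omega\,x-\frac12d_\Omega^2\,p)f\,dx$.
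\end{proof}

\begin{rem}
Choosing $p$ extreme in this example shows that (E) cannot be checked on just one optimal plan.

The differentiability condition in Corollary~\ref{c:gauge} is not necessary, even in smooth domains. Let $K=[-1,1]^2$, so that $\pg(\xi)=|\xi_1|+|\xi_2|$, and let $g=0$. Take $h\in C^\infty(\R)$ with $h(0)=0$ and $0\le h'\le1$, such that $Z=\{h'=1\}$ is nowhere dense and has positive measure in every neighborhood of $0$. Let $\Omega$ agree with $\{x_2>h(x_1)\}$ near $0$. Since $|h(a)-h(b)|<|a-b|$ for $a\ne b$, the points near $0$ have a single projection, in the vertical direction, and do not belong to $\Sigma$. Every source $f\geq0$ supported near $0$ therefore has a unique density. Yet $Dd_\Omega=(-1,1)$ is a vertex of $K$ whenever $x_1\in Z$.
\end{rem}

Next we consider the classical problem without boundary. Let $f$ have compact support and zero total mass, let $g=0$, and let $\Omega$ be a large ball. A plan sends to $\dO$ as much mass as it receives from it, and it is cheaper to match these two masses directly. So the optimal plans are the optimal couplings of $f^+$ and $f^-$ for the cost $\pg(x-y)$. As in the Euclidean case, it is then enough that one of the two measures be absolutely continuous.

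\begin{cor}
Assume that $T=\emptyset$, that all optimal plans are concentrated on inner segments, and that $f^+\in L^1(\Omega)$, while $f^-$ is any measure. Then $\V(f)$ is a singleton if and only if {\rm(E)} holds. In that case the density is integrable.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{t:main}, and integrability from Lemma~\ref{l:L1}. Assume (E), and let $\gamma$ be the average of two optimal plans $\gamma_1,\gamma_2$. By Theorem~\ref{t:nobranch}, $\alpha^+_{\gamma_1}=\alpha^+_{\gamma_2}$. We have to prove the same for $\alpha^-$.

Disintegrate $\gamma=\int\gamma_y\,df^-(y)$, and let $N$ be the set of $y$ for which the direction is not $\gamma_y$-a.e.\ constant. The measures $\alpha^-_{\gamma_1}$ and $\alpha^-_{\gamma_2}$ agree over $\Omega\setminus N$. The oriented line $L$ containing a segment is a function of $(x,p)$, and also of $(y,p)$. So $L$ has the same law under $\gamma_1,\gamma_2,\gamma$, and we denote by $\gamma_{1,L},\gamma_{2,L},\gamma_L$ the conditional probabilities. For a.e.\ $L$ we have $\gamma^0_{1,L}=\gamma^0_{2,L}$, while $\kappa_L=\gamma^1_{1,L}-\gamma^1_{2,L}$ has zero total mass and is concentrated on $N$.

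We claim that, for $\gamma$-a.e.\ $(x,y)$ with $y\in N$,
\begin{equation}\label{f:claim}
\gamma_{L(x,y)}\bigl(\{(x',y');\ y\in[x',y'],\ y\ne y'\}\bigr)=0.
\end{equation}
Consider the measure $\int\gamma_{L(x,y)}\otimes\gamma_y\,d\gamma(x,y)$ on pairs of segments $(x',y')$, $(x'',y)$. Both its marginals equal $\gamma$, and $x'\ne y$ a.e.\ because $f^+\perp f^-$. If \eqref{f:claim} fails, this measure charges the pairs with $y\in\oseg{x',y'}$ and different directions. Remove these pairs from $\gamma$, with weight $1/2$, and insert in their place the segment $(x',y)$ and the broken ray through $y'$, $y$, $x''$. We obtain an optimal flow that is not a plan, contradicting Lemma~\ref{l:cross}.

Identify $L$ with $\R$, preserving the orientation, and set
\[
G(s)=\kappa_L(\oseg{-\infty,s})=\gamma_{1,L}(\{y'<s\le x'\})-\gamma_{2,L}(\{y'<s\le x'\}).
\]
By \eqref{f:claim}, for a.e.\ $L$ we have $G=0$ $|\kappa_L|$-a.e. Fubini's theorem gives
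\[
G(s)^2=2\int_{\oseg{-\infty,s}}G\,d\kappa_L+\sum_{r<s}\kappa_L(\{r\})^2=\sum_{r<s}\kappa_L(\{r\})^2.
\]
Thus $G^2$ is nondecreasing. Since it vanishes for large $s$, we get $\kappa_L=0$, and (D) holds.
\end{proof}

Finally we identify the domains that give uniqueness for all gauges.

\begin{thm}
Let $n\ge2$, let $\Omega$ be connected, and let $g=0$. The following are equivalent.
\begin{itemize}
\item[(a)] The density is unique for every $K$ and every $0\le f\in L^1(\Omega)$.
\item[(b)] The density is unique for every $K$ when $f\equiv1$.
\item[(c)] $\Omega$ is convex, and the union $S$ of the nondegenerate closed segments contained in $\dO$ satisfies $\Haus(S)=0$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{t:pos}, both (a) and (b) mean that $|\Sigma|=0$ for every $K$. Put $C=-K^0$, which can be any compact convex set with the origin in its interior. Then $d_\Omega(x)$ is the least $t$ for which $x+tC$ meets $\dO$, and $\Pi(x)=(x+d_\Omega(x)C)\cap\dO$.

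Suppose that $\Omega$ is not convex. The pairs $(a,b)$ with $[a,b]\subset\Omega$ form a nonempty, open, proper subset of the connected set $\Omega\times\Omega$, so this subset is not relatively closed. Near one of its boundary points we find $[a,b]\subset\Omega$ such that
\[
r=\dist([a,b],\dO)<\min\{\dist(a,\dO),\dist(b,\dO)\}.
\]
Let $x_0=(a+b)/2$ and $C=[a,b]+\overline B_r(0)-x_0$. Then $d_\Omega(x_0)=1$, and the extreme points of $x_0+C$ lie in the compact subset $\overline B_r(a)\cup\overline B_r(b)$ of $\Omega$. By continuity, for $x$ near $x_0$ no extreme point of $x+d_\Omega(x)C$ lies on $\dO$. Hence $\Sigma$ contains a neighborhood of $x_0$.

Suppose that $\Omega$ is convex and $\Haus(S)>0$. We may assume $0\in\Omega$, and we take $C=\Ob$. For $y\in\dO$ and $0<s<1$ we have $d_\Omega(sy)=1-s$. If $[y,y']\subset\dO$ and $y'\ne y$, then $y$ and $sy+(1-s)y'$ are two projections of $sy$. So $\Sigma$ contains the set $\{sy;\ y\in S,\ 0<s<1\}$, which has positive measure.

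Finally assume (c), and fix $K$. For a compact convex set $A$ with nonempty interior, let $h_A$ be its support function and $F(A,\nu)$ its face with outer unit normal $\nu$. Its area measure is $S_A(N)=\Haus(\bigcup_{\nu\in N}F(A,\nu))$. The expansion of $S_{A+A'}$ in mixed area measures, which are nonnegative, gives $S_A\le S_{A+A'}$ (see \cite[\S4.2 and \S5.1]{Sch}).

For $0<t<\max d_\Omega$, let $A=\{d_\Omega\ge t\}=\{x;\ x+tC\subset\Ob\}$, so that $\partial A=\{d_\Omega=t\}$. Let $N$ be the Borel set of unit vectors $\nu$ such that $h_{A+tC}(\nu)=h_{\Ob}(\nu)$ and $F(C,\nu)$ is not a singleton. For $\nu\in N$, the face $F(A+tC,\nu)=F(A,\nu)+tF(C,\nu)$ is a convex subset of $\dO$ with more than one point, so it lies in $S$. Therefore
\[
S_A(N)\le S_{A+tC}(N)\le\Haus(S)=0.
\]

At $\Haus$-a.e.\ $x\in\partial A$ there is only one outer unit normal $\nu$. Let $y\in\Pi(x)$. Since $A+(y-x)\subset\Ob$, each outer normal to $\Omega$ at $y$ is normal to $A$ at $x$, and so equals $\nu$. It follows that $h_{A+tC}(\nu)=h_{\Ob}(\nu)$ and $\Pi(x)\subset x+tF(C,\nu)$. If $F(C,\nu)$ is a singleton, its point is extreme and $x\notin\Sigma$. Hence $x\in\Sigma$ implies $\nu\in N$, and we conclude that $\Haus(\Sigma\cap\{d_\Omega=t\})=0$. Since $Dd_\Omega\ne0$ a.e., the coarea formula gives $|\Sigma|=0$.
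\end{proof}

\end{document}
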